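\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\overline{\mathbb{D}}}
\def\cO{\mathcal{O}}
\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\fs{\mathfrak{s}}
\def\fa{\mathfrak{a}}
\newcommand{\Aut}{\mathrm{Aut}_{hol}^{\omega}}
\newcommand{\Cal}{\operatorname{Cal}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Closure of the shear group on Danielewski surfaces}
\author{Claude}
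\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{32M17, (32Q65, 14R20, 53D35)}

\begin{abstract}
We determine the closure of the group generated by shears on a smooth
Danielewski surface $xy=p(z)$. For $n=\deg(p)\geq 3$ it is the kernel of a
continuous homomorphism from the identity component of the group of volume
preserving holomorphic automorphisms onto $\C^*\times\C^{n-3}$. Thus shears
are not dense, which solves a problem of \textsc{Kutzschebauch} and
\textsc{Lind}. We also show that this closure is topologically simple, and that
for $n\geq4$ the identity component contains automorphisms which are not limits
of algebraic ones. The key step is a discreteness theorem for periods, proved
with pseudoholomorphic spheres.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about approximation in the holomorphic automorphism group of a
\textit{Danielewski surface} $D_p=\{xy=p(z)\}\subset\C^3$, where $p$ is a
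polynomial of degree $n\geq 1$ with simple zeros. The surface carries the volume
form $\omega=\frac{dx}{x}\wedge dz$. We give the group $\Aut(D_p)$ of
holomorphic automorphisms preserving $\omega$ the compact-open topology and
denote by $\cG$ the connected component of the identity.

\begin{definition}\label{defshear}
Let $f$ be an entire function. The automorphism
\[
(x,y,z)\mapsto\Big(x,\frac{p(z+xf(x))}{x},z+xf(x)\Big)
\]
and its analogue with $x$ and $y$ interchanged are called \textit{shears}. They
generate the \textit{shear group} $\cS\subset\cG$. The maps
$H_f(x,y,z)=(e^{f(z)}x,e^{-f(z)}y,z)$ are called \textit{hyperbolic
automorphisms}.
\end{definition}

The theory of large holomorphic automorphism groups starts with the theorem of
\textsc{Anders\'en} \cite{A} that shears generate a dense subgroup of the volume
preserving automorphisms of $\C^m$, and with its counterpart for overshears by
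\textsc{Anders\'en} and \textsc{Lempert} \cite{AL}. \textsc{Varolin} \cite{V}
isolated the underlying mechanism as the (volume) density property.
\textsc{Kaliman} and \textsc{Kutzschebauch} \cite{KK1}, \cite{KK2} established
both properties for $D_p$. \textsc{Kutzschebauch} and \textsc{Lind} \cite{KLi}
then proved the Anders\'en--Lempert theorem for overshears on $D_p$ and asked
for Anders\'en's theorem (\cite[Problem 5.1]{KLi}):
\smallskip

\textit{Can every volume preserving automorphism of $D_p$ which is isotopic to
the identity be approximated by compositions of shears?}
\smallskip

\textsc{Kutzschebauch} and \textsc{Leuenberger} \cite{KLe} computed the Lie
algebra generated by the shear vector fields. It is everything for $n\leq2$,
where the answer is therefore yes, and it has codimension $n-2$ otherwise. As
they explain, this does not decide the question for $n\geq3$. Already in a
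torus, a proper Lie subalgebra can generate a dense subgroup. They point out
that one would need an invariant of automorphisms which vanishes on shears and
detects hyperbolic automorphisms. Later work shows that certain hyperbolic
automorphisms are not finite compositions of overshears (\cite{AKL},
\cite{KLi2}) and gives finite generating sets for the relevant Lie algebras
(\cite{An}), but it does not exclude approximation.

We construct the missing invariant and obtain the answer.

\begin{corollary*}[see Corollary \ref{notdense}]
For $n\geq3$ the shear group is not dense in the path component of the identity
of $\Aut(D_p)$. For instance, if $\lambda\neq1$ then
$(\lambda x,\lambda^{-1}y,z)$ is not a limit of compositions of shears.
\end{corollary*}

In fact the invariant is the only obstruction. Write $\cO=\cO(\C)$ and
$(p\,\cO)''=\{(pq)'':q\in\cO\}$. The main theorem is

\begin{theorem*}[see Theorem \ref{final}]
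Let $n\geq3$. There is a continuous homomorphism
\[
\Cal:\cG\longrightarrow\cO\big/\big((p\,\cO)''+2\pi i\Z\big)
\;\cong\;\C^*\times\C^{n-3}
\]
which maps $H_f$ to the class of $f$ and whose kernel is the closure
$\overline{\cS}$ of the shear group. As a topological group,
\[
\cG=\overline{\cS}\rtimes\{H_f: f\in\C[z],\ \deg f\leq n-3\}.
\]
\end{theorem*}

Moreover every nontrivial closed normal subgroup of $\cG$ contains
$\overline{\cS}$, and $\overline{\cS}$ is topologically simple (Theorem
\ref{simple}). So every continuous homomorphism from $\cG$ to a Hausdorff group
is injective or factors through $\Cal$.

The theorem also decides which elements of $\cG$ are limits of algebraic
automorphisms (Corollary \ref{algebraic}). For $n\leq3$ all of them are. For
$n\geq4$ the automorphism $(e^zx,e^{-z}y,z)$ is not, although $D_p$ is flexible
in the sense of \cite{AFKKZ} and has the algebraic volume density property. We
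do not determine the group of components of $\Aut(D_p)$.

Let us describe the method and its sources. If $F$ is a holomorphic Hamiltonian
on a surface, then $F\omega$ is a closed $2$-form. Integrating its cohomology
class along an isotopy gives a holomorphic relative of the invariant of
\textsc{Calabi} \cite{C}, and our results are modelled on the structure theorems
of \textsc{Banyaga} \cite{Ban} for real symplectic manifolds. The integral is
defined on automorphisms only modulo its values on loops, the \textit{periods}.
As in the flux conjecture, proved by \textsc{Ono} \cite{O}, everything depends
on their discreteness. We express the periods by cup products in a family over
$S^2$, as is done for Hamiltonian fibrations in \cite{KM}. This alone confines
them to a finitely generated group, which for general $p$ is not discrete.

The new step is to cut this group down to $\Z$. Real parts of holomorphic
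$2$-forms can be added to a K\"ahler form without destroying tameness. In this
way a single loop becomes a loop of symplectic spheres for several different
symplectic classes on a compactification of $D_p$. We choose these classes so
that prescribed exceptional spheres have minimal area. Such spheres cannot
bubble, a principle going back to \textsc{McDuff} \cite{McD} (see also
\textsc{Pinsonnault} \cite{P}), and positivity of intersections then kills all
unwanted periods. Similar relations in the cohomology of families of definite
$4$-manifolds were found by \textsc{Baraglia} \cite{Bar} using gauge theory.

Section 2 fixes notation and collects the facts on $D_p$ and on approximation of
flows that we need. Section 3 computes the periods. In Section 4 we define the
invariant and prove the results above.

\section{Danielewski Surface}

Put $X=D_p$ and let $a_1,\ldots,a_n$ be the zeros of $p$. Let $X_r$ be the
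intersection of $X$ with the open ball of radius $r$ in $\C^3$. By the
Oka--Weil theorem $X_r$ is Runge in $X$. The function $|x|^2+|y|^2+|z|^2$ has
finitely many critical values on $X$, so there is $r_0$ such that
$X_r\hookrightarrow X$ is a homotopy equivalence for all $r\geq r_0$.

\subsection{Spheres and cohomology}\label{spheres}
Let $e_l\in H^2(X,\Z)$ be the class dual to the line $Z_l=\{x=0,\ z=a_l\}$. For
$j\neq k$ let $w_{jk}$ be the affine function on $\C$ with $w_{jk}(a_k)=-2$ and
$w_{jk}(a_j)=-1$. Perturb the segment from $a_k$ to $a_j$ to a smooth arc
$\gamma_{jk}(s)$, $0\leq s\leq1$, which contains no other zero of $p$ and along
which $\Re w_{jk}$ has positive derivative. Put
\[
\Sigma_{jk}=\{(x,y,z)\in X:\ |x|=|y|,\ z\in\gamma_{jk}\}.
\]
This is a smoothly embedded $2$-sphere. Indeed, near each of its poles $(x,y)$
are coordinates on $X$, the parameter $s$ is a smooth function of $|x|^2$ with
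nonzero derivative, and $y$ is $\bar x$ times a smooth function of $s$. Hence
$d\theta\wedge ds$, where $\theta=\arg x$, extends to an area form on
$\Sigma_{jk}$. With the resulting orientation,
\begin{equation}\label{pairing}
\langle e_l,\Sigma_{jk}\rangle=\delta_{lj}-\delta_{lk},\qquad
\omega|_{\Sigma_{jk}}=i\,d\theta\wedge dz .
\end{equation}
We enlarge $r_0$ so that $Y:=X_{r_0}$ contains all these spheres.

The surface $X$ retracts onto the chain of $n-1$ spheres lying over a simple arc
through the zeros of $p$, see \cite[Proposition 2.1]{KLe}. So $X$ and $Y$ are
simply connected and have no cohomology above degree $2$. By \eqref{pairing},
the group $H^2(X,\Z)$ is generated by $e_1,\ldots,e_n$ with the single relation
$\sum e_l=0$, and the $\Sigma_{jk}$ generate $H_2(X,\Z)$.

\subsection{Vector fields and functions}
For $F\in\cO(X)$ define the vector field $V_F$ by $i_{V_F}\omega=dF$, and put
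$\{F,G\}=V_F(G)$. As derivations of functions on $\C^3$,
\[
V_x=-p'(z)\frac{\partial}{\partial y}-x\frac{\partial}{\partial z},\qquad
V_y=p'(z)\frac{\partial}{\partial x}+y\frac{\partial}{\partial z},\qquad
V_z=x\frac{\partial}{\partial x}-y\frac{\partial}{\partial y}.
\]
The shears are the time one maps of the complete fields $V_{F(x)}$ and
$V_{F(y)}$ with $F\in\cO$. The automorphism $H_f$ is the time one map of
$V_{F(z)}$, where $F'=f$.

Fourier expansion with respect to the circle action generated by $iV_z$ writes
each $F\in\cO(X)$ as a locally uniformly convergent series
\[
F=\sum_{m\geq1}x^mF_m(z)+F_0(z)+\sum_{m\geq1}y^mF_{-m}(z),\qquad F_m\in\cO .
\]
The form $F\omega$ is holomorphic of top degree and hence closed. Put
\[
\cV=H^2(X,\C)/\C[\omega],\qquad \fs=\{F\in\cO(X):\ F_0'\in(p\,\cO)''\}.
\]

\begin{lemma}\label{classes}
If $P'=F_0$, then $[F\omega]=2\pi i\sum_l P(a_l)e_l$. The assignment
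$[F\omega]\mapsto F_0'$ induces an isomorphism $\cV\cong\cO/(p\,\cO)''$. Each
class in the latter space contains exactly one polynomial of degree at most
$n-3$ (for $n\leq2$ the space is zero).
\end{lemma}

\begin{proof}
By \eqref{pairing}, $\int_{\Sigma_{jk}}F\omega=2\pi i\,(P(a_j)-P(a_k))$. This
gives the formula and shows that every class has the form $[F\omega]$. In
particular $[\omega]=2\pi i\sum a_le_l$. Hence $[F\omega]\in\C[\omega]$ exactly
when $P$ agrees with an affine function at the zeros of $p$, that is, when
$P''\in(p\,\cO)''$. For the last claim divide $P$ by $p$ with remainder.
\end{proof}

We use the following result of \cite[Section 3.2]{KLe}.

\begin{theorem}[\cite{KLe}]\label{KL}
The constants and the functions $x^m,y^m$ $(m\geq1)$ generate, under the Poisson
bracket, the complex Lie algebra of all polynomial functions in $\fs$.
\end{theorem}

The Fourier expansion shows that this Lie algebra is dense in the closed
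subspace $\fs\subset\cO(X)$.

\subsection{Approximation of flows}
For a subgroup $N\subset\Aut(X)$ let $\fa(N)$ be the set of holomorphic vector
fields $V$ on $X$ with the following property. Whenever the flow of $V$ exists
on a compact set up to a time $t\in\R$, the time $t$ map is a uniform limit on
this set of elements of $N$. The next lemma is the standard approximation scheme
of Anders\'en--Lempert theory. It is a consequence of the convergence of Euler's
method, see \cite[Section 4.8]{F} and \cite{V}.

\begin{lemma}\label{AL}
\begin{enumerate}
\item $\fa(N)$ is a closed real Lie algebra. It is invariant under the
automorphisms which normalize $N$.
\item If $g_t$ is a smooth path in $N$ with $g_0=\id$, then
$\frac{d}{dt}g_t|_{t=0}\in\fa(N)$.
\item If $V_t\in\fa(N)$ depends continuously on $t$, then the flow of $V_t$ is a
uniform limit of elements of $N$ on each compact set on which it exists.
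\end{enumerate}
\end{lemma}

By Theorem \ref{KL} and Lemma \ref{AL},
\begin{equation}\label{sinS}
V_F\in\fa(\cS)\quad\text{for all }F\in\fs .
\end{equation}
We also need to join an automorphism near the identity to the identity by a
short isotopy, at least on a given compact set.

\begin{lemma}\label{short}
For $r\geq r_0$ and $\varepsilon>0$ there is $\delta>0$ with the following
property. Let $\psi\in\Aut(X)$ satisfy $|\psi-\id|<\delta$ on $X_{r+3}$. Then
there are functions $F_t\in\cO(X_{r+1})$, smooth in $t\in[0,1]$, with
$|F_t|<\varepsilon$, such that the flow $u_t$ of $V_{F_t}$ exists on $X_r$ and
satisfies $|u_t-\id|<\varepsilon$ and $u_1=\psi$ there.
\end{lemma}

\begin{proof}
Let $\pi$ be a holomorphic retraction of a neighbourhood of $X$ in $\C^3$ onto
$X$, and put $g_t=\pi\circ((1-t)\,\id+t\psi)$ on $X_{r+3}$. Then
\[
g_t^*\omega=\omega+d\mu_t,\qquad
\mu_t=\int_0^t g_s^*(i_{\dot g_s}\omega)\,ds .
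\]
Since $g_1=\psi$ preserves $\omega$, the form $\mu_1$ is closed. So
$\nu_t=\mu_t-t\mu_1$ satisfies $d\nu_t=d\mu_t$ and $\nu_0=\nu_1=0$. By the
Cauchy estimates, $\nu_t$ and $\dot\nu_t$ are $O(\delta)$ on $X_{r+5/2}$.

We apply Moser's trick for each fixed $t$. Define holomorphic vector fields
$\xi_s$ by $i_{\xi_s}(\omega+s\,d\nu_t)=-\nu_t$ for $0\leq s\leq1$. For small
$\delta$ their time one map $v_t$ exists on $X_{r+2}$. It satisfies
$v_t^*(\omega+d\nu_t)=\omega$, and $v_0=v_1=\id$.

Thus $u_t=g_t\circ v_t$ preserves $\omega$ and joins $\id$ to $\psi$, and both
$u_t-\id$ and $\dot u_t$ are $O(\delta)$ on $X_{r+2}$. For small $\delta$ the
map $u_t$ is injective on $X_{r+7/4}$, and the image of this set contains
$X_{r+3/2}$. So $\dot u_t\circ u_t^{-1}$ is a volume preserving vector field of
size $O(\delta)$ on the simply connected domain $X_{r+3/2}$. Its Hamiltonian,
normalized to vanish at a fixed point of $Y$, is $O(\delta)$ on $X_{r+1}$.
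\end{proof}

\section{Loops of Volume Preserving Embeddings}

In this section $n\geq3$. We identify the cohomology of $Y$ with that of $X$.

\subsection{Admissible paths}
For $j\neq k$ put $b_{jk}=-e_j-2e_k\in H^2(X,\Z)$.

\begin{definition}
An injective holomorphic map $u:Y\to X$ with $u^*\omega=\omega$ is
\textit{admissible} if for all $j\neq k$ there is a holomorphic $2$-form
$\Omega$ on $X$ such that $[\Omega]=b_{jk}$ and $u^*\Re\Omega$ is a positive
area form on $\Sigma_{jk}$. An \textit{admissible path} is a smooth map
$[0,1]\times Y\to X$, $(t,q)\mapsto u_t(q)$, with every $u_t$ admissible.
\end{definition}

\begin{lemma}\label{admissible}
\begin{enumerate}
\item The inclusion $Y\hookrightarrow X$ is admissible.
\item Admissibility is an open condition on injective volume preserving
holomorphic maps $Y\to X$, and the same forms $\Omega$ work for all nearby maps.
\item If $u$ is admissible and $\phi\in\Aut(X)$ acts trivially on $H^2(X,\Z)$,
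then $\phi\circ u$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
By Runge's theorem with interpolation there is a polynomial $w$ which is close
to $w_{jk}$ on a neighbourhood of $\gamma_{jk}$, agrees with $w_{jk}$ at $a_j$
and $a_k$, and vanishes at the other zeros of $p$. Put
$\Omega=\frac1{2\pi i}w'(z)\,\omega$. Then $[\Omega]=b_{jk}$ by Lemma
\ref{classes}, and
$\Re\Omega|_{\Sigma_{jk}}=\frac1{2\pi}d\theta\wedge d\Re w$ is positive. This
proves (1). Claim (2) holds because the spheres are compact. For (3) replace
$\Omega$ by $\phi_*\Omega$.
\end{proof}

Let $u=(u_t)$ be an admissible path. The holomorphic $1$-form
$v\mapsto\omega(\dot u_t,du_t(v))$ on $Y$ is closed, since $u_t^*\omega$ does
not depend on $t$. So it equals $dK_t$ for a function $K_t\in\cO(Y)$, which is
unique up to a constant and can be chosen smooth in $t$. We put
\[
C(u)=\int_0^1[K_t\,\omega]\,dt\ \in\cV .
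\]
This does not change under reparametrization, so we may always assume that paths
are constant near their ends. It is additive under concatenation and changes
sign under reversal. Also $C(\phi\circ u)=C(u)$ for $\phi$ as in Lemma
\ref{admissible}(3). If $u_t$ is the flow of $V_{F_t}$ then
$K_t=F_t\circ u_t$. In particular,
\begin{equation}\label{autonomous}
C(u)=[F\omega]\quad\text{if $u_t$ is the flow of a complete field $V_F$.}
\end{equation}
For example, the flow of $V_{2\pi iz}$ is the loop
$(e^{2\pi it}x,e^{-2\pi it}y,z)$. Its period generates the group
\[
\Gamma=\Z\cdot[2\pi i z\,\omega]
=\Z\cdot\tfrac12(2\pi i)^2\sum_l a_l^2e_l\ \subset\cV ,
\]
which corresponds to $2\pi i\Z$ under the isomorphism of Lemma \ref{classes}. We
will show that there are no other periods.

For the rest of this section $u$ is an admissible path such that $u_0=u_1$ is
the inclusion. We regard it as a smooth map $\R/\Z\times Y\to X$, and we
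identify $t\in\R/\Z$ with the boundary point $e^{2\pi it}$ of the closed unit
disc $\D$.

\subsection{Exceptional spheres}
Fix $j\neq k$ and put
\[
\Sigma=\Sigma_{jk},\qquad U=X\setminus\bigcup_{l\neq j,k}Z_l .
\]
The sphere $\Sigma$ lies in $U$, but $u_t(\Sigma)$ may leave $U$. The geometric
heart of the paper is the following statement.

\begin{proposition}\label{key}
The restriction $u:\R/\Z\times\Sigma\to X$ is homotopic in $X$ to a map with
values in $U$.
\end{proposition}

Let $M$ be the blow-up of $\mathbb{P}^2\supset\C^2_{x,z}$ at the points
$(0,a_l)$, with exceptional curves $E_1,\ldots,E_n$ and complex structure
$J_{st}$. Let $L$ be the line at infinity and $\ell$ the strict transform of the
line $x=0$. The projection $(x,y,z)\mapsto(x,z)$ identifies $X$ with
$M\setminus(L\cup\ell)$ and $Z_l$ with $E_l\setminus\ell$. In $H_2(M,\Z)$ we
have $\ell=L-\sum E_l$ and, by \eqref{pairing}, $\Sigma=E_k-E_j$.

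Recall that a $2$-form $\sigma$ \textit{tames} an almost complex structure $J$
if $\sigma(v,Jv)>0$ for all $v\neq0$. A closed taming form is symplectic.

\begin{lemma}\label{forms}
There are cohomologous symplectic forms $\sigma_\zeta$ on $M$ and almost complex
structures $J_\zeta$ tamed by $\sigma_\zeta$, both smooth in $\zeta\in\D$, such
that
\begin{enumerate}
\item $J_0=J_{st}$, and all $J_\zeta$ equal $J_{st}$ on a fixed neighbourhood of
$L\cup\ell$;
\item $u_t(\Sigma)$ is $J_\zeta$-holomorphic for $\zeta=e^{2\pi it}$;
\item $\int_{E_l}\sigma_\zeta\leq\int_{E_m}\sigma_\zeta$ for all
$l\notin\{j,k\}$ and all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\varepsilon>0$ there is a K\"ahler form $\kappa$ on $M$ in the class
dual to $L-\varepsilon\sum E_l=(1-\varepsilon)L+\varepsilon\ell$. By the
Poincar\'e--Lelong formula and the $\partial\bar\partial$-lemma,
$\kappa=dd^c\rho$ on $X$ for an exhaustion function $\rho$. Choose $R$ such that
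all spheres $u_t(\Sigma)$ lie in $\{\rho<R\}$. Let $\vartheta$ be a smooth convex
function which vanishes on $(-\infty,R]$ and has derivative $1$ on
$[R+1,\infty)$. The form $\kappa'=dd^c(\vartheta\circ\rho)$ is semipositive,
vanishes on $\{\rho\leq R\}$ and equals $\kappa$ on $\{\rho\geq R+1\}$. So it
extends to $M$. It is cohomologous to $\kappa$, because $\vartheta\circ\rho-\rho$
is constant near $L\cup\ell$.

By Lemma \ref{admissible}(2) and a partition of unity on the circle, there are
holomorphic $2$-forms $\Omega_t=\sum_\nu\chi_\nu(t)\,\Omega^{\nu}$ on $X$ of class
$b_{jk}$ such that $\Re\Omega_t$ is positive on $u_t(\Sigma)$. Let $\eta$ be a
closed real $2$-form on $M$ dual to $-E_j-2E_k$. Its restriction to $X$ has class
$b_{jk}$, so $\Re\Omega_t=\eta+d\lambda_t$ on $X$ for a smooth loop of $1$-forms
$\lambda_t$. Take a compactly supported function $\chi$ on $X$ which equals $1$
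on $\{\rho\leq R+1\}$, and put
\[
\sigma_{e^{2\pi it}}=\eta+d(\chi\lambda_t)+\delta\kappa+A\kappa' .
\]
On $u_t(\Sigma)$ this form equals $\Re\Omega_t+\delta\kappa$, and we fix
$\delta>0$ so small that it is positive there for all $t$. On $\{\rho\leq R+1\}$
it tames $J_{st}$ for every $A\geq0$, since $\Omega_t(v,J_{st}v)=0$. On the rest
of $M$ we have $\kappa'=\kappa$, so it tames $J_{st}$ once $A$ is large.

The closed forms which tame $J_{st}$ and lie in a given class form a convex set.
Hence the loop extends to a smooth family $\sigma_\zeta$, $\zeta\in\D$, of such
forms. The area of $E_l$ is $\alpha=(A+\delta)\varepsilon$ for $l\neq j,k$,
while $E_j$ and $E_k$ have areas $\alpha+1$ and $\alpha+2$. This gives (3).

Put $J_\zeta=J_{st}$ on $\{0\}\times M$ and on
$\D\times(M\setminus\{\rho<R\})$. For $\zeta=e^{2\pi it}$ choose $J_\zeta$ at
the points of $u_t(\Sigma)$, smoothly in $t$, as the direct sum of compatible
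complex structures on the tangent plane and on its symplectic complement. The
complex structures tamed by a linear symplectic form are a contractible
manifold. So $J_\zeta$ extends to all of $\D\times M$.
\end{proof}

We will use the following facts on $J$-holomorphic spheres in a closed symplectic
$4$-manifold with tamed $J$.
\begin{itemize}
\item[(J1)] Simple spheres with distinct images have nonnegative intersection
number. It is $0$ only if they are disjoint, and $1$ only if they meet once and
transversally \cite[Section 2.6]{MS}.
\item[(J2)] A simple sphere $C$ satisfies $c_1(C)\leq C\cdot C+2$, with equality
exactly if it is embedded \cite[Section 2.6]{MS}.
\item[(J3)] An embedded sphere with $C\cdot C=-1$ is regular. Hence it deforms
smoothly with $J$ in every smooth family (\cite{HLS},
\cite[Section 3.3]{MS}).
\item[(J4)] If $J_\nu\to J$ and a class is represented by a $J_\nu$-holomorphic
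sphere for all $\nu$, then it is a sum of classes of simple $J$-holomorphic
spheres, repetitions allowed (Gromov compactness, \cite[Chapter 5]{MS}).
\end{itemize}

\begin{lemma}\label{persist}
For $l\notin\{j,k\}$ and $\zeta\in\D$ there is a unique $J_\zeta$-holomorphic
sphere $E_l(\zeta)$ in the class $E_l$. It is embedded and depends smoothly on
$\zeta$.
\end{lemma}

\begin{proof}
A sphere in the primitive class $E_l$ is simple. It is embedded by (J2), and
unique by (J1) since $E_l\cdot E_l=-1$. The set of $\zeta$ for which it exists
contains $0$. By (J3) this set is open and the dependence on $\zeta$ is smooth.
It remains to show that the set is closed.

At a limit point $\zeta$, write $E_l=\sum_\nu C_\nu$ as in (J4). The curves $L$
and $\ell$ are $J_\zeta$-holomorphic. As $L\cdot L=1$, we have
$C_\nu\cdot L\geq0$ for all $\nu$. Since $E_l\cdot L=0$, all these numbers
vanish. In particular no $C_\nu$ equals $\ell$, so $C_\nu\cdot\ell\geq0$. Since
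$E_l\cdot\ell=1$, one of the spheres, say $C_1$, has $C_1\cdot\ell=1$. Thus
$C_1=\sum v_mE_m$ with $\sum v_m=1$. Now (J2) reads
$\sum v_m\leq2-\sum v_m^2$, so $C_1=E_m$ for some $m$. By Lemma \ref{forms}(3)
the area of $C_1$ is at least that of $E_l$. All $C_\nu$ have positive area, so
$C_1$ is the only one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We apply (J1). For each $\zeta$ the spheres $E_l(\zeta)$, $l\neq j,k$, are
pairwise disjoint and disjoint from $L$, and each meets $\ell$ once and
transversally. For $\zeta=e^{2\pi it}$ they are disjoint from $u_t(\Sigma)$,
because $E_l\cdot(E_k-E_j)=0$.

Hence the submanifolds $\D\times L$, $\D\times\ell$ and
$\bigcup_\zeta\{\zeta\}\times E_l(\zeta)$ of $\D\times M$ have normal crossings
relative to $\D$. By a partition of unity there is a connection on the bundle
$\D\times M\to\D$ whose horizontal spaces are tangent to all of them. Radial
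parallel transport gives diffeomorphisms $\Phi_\zeta$ of $M$, continuous in
$\zeta$, with
\[
\Phi_0=\id,\qquad\Phi_\zeta(X)=X,\qquad\Phi_\zeta(E_l)=E_l(\zeta)\quad(l\neq j,k).
\]
The required homotopy is $(r,t,q)\mapsto\Phi_{re^{2\pi it}}^{-1}(u_t(q))$,
$0\leq r\leq1$.
\end{proof}

\subsection{Computation of the periods}
Let $B$ be the space obtained by attaching $\D\times Y$ to $X$ along the map
$(e^{2\pi it},q)\mapsto u_t(q)$. Let $o$ be the generator of
$H^2(\D,\partial\D)$. By excision, $H^*(B,X)=o\times H^{*-2}(Y)$. We denote the
image of $o\times1$ in $H^2(B)$ by $h$, and the image of $o\times b$ in $H^4(B)$
by $h\cdot b$. Since $X$ and $Y$ have cohomology only in degrees $0$ and $2$,
the sequence of the pair gives
\[
0\to\Z h\to H^2(B,\Z)\to H^2(X,\Z)\to0,\qquad H^4(B,\Z)=h\cdot H^2(X,\Z),
\]
where $b\mapsto h\cdot b$ is injective. The same holds with complex
coefficients. We have $h^2=0$. Since $u_0$ is the inclusion, also
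$h\cup\tilde b=h\cdot b$ for every lift $\tilde b\in H^2(B)$ of $b\in H^2(X)$.

\begin{lemma}\label{square}
For any lift $\tilde\omega\in H^2(B,\C)$ of $[\omega]$ we have
$\tilde\omega^2=-2\,h\cdot c$, where $c\in H^2(X,\C)$ represents $C(u)$.
\end{lemma}

\begin{proof}
Changing the lift changes $c$ by a multiple of $[\omega]$, so it suffices to
treat one lift. The ring $H^*(B,\C)$ is computed by pairs consisting of a form
on $X$ and a form on $\D\times Y$ which, near $\partial\D\times Y$, is the
pull-back of the first under $(re^{2\pi it},q)\mapsto u_t(q)$. The pull-back of
$\omega$ is
\[
\omega+dt\wedge dK_t=\omega-d(K_t\,dt).
\]
Let $\chi(r)$ be $0$ near $r=0$ and $1$ near $r=1$. Then $\omega$ on $X$ and
$\beta=\omega-d(\chi K_t\,dt)$ on $\D\times Y$ define a lift. On a complex
surface $\omega\wedge\omega=0$ and $\omega\wedge dK_t=0$, the latter because
$K_t$ is holomorphic. Therefore
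\[
\beta\wedge\beta=-2\chi'(r)\,dr\wedge dt\wedge K_t\,\omega .
\]
This form vanishes near $\partial\D\times Y$, and its integral over the factor
$\D$ is $-2\int_0^1K_t\,\omega\,dt$.
\end{proof}

\begin{lemma}\label{ring}
There are lifts $\tilde e_l\in H^2(B,\Z)$ of the classes $e_l$ and an integer
$N$ such that $\tilde e_l\tilde e_m=0$ for $l\neq m$ and
$\tilde e_l^{\,2}=N\,h\cdot e_l$.
\end{lemma}

\begin{proof}
Start with arbitrary integral lifts and write
$\tilde e_l\tilde e_m=h\cdot c_{lm}$, so that $c_{lm}=c_{ml}\in H^2(X,\Z)$. We
claim that
\begin{equation}\label{vanish}
\langle c_{lm},\Sigma_{jk}\rangle=0\quad\text{whenever }
\{l,m\}\cap\{j,k\}=\emptyset,
\end{equation}
where $l=m$ is allowed. Let $\Sigma$ and $U$ be as in Proposition \ref{key}, and
let $u':\R/\Z\times\Sigma\to U$ be the map it provides. Attach $\D\times\Sigma$
to $U$ along $u'$ to get a space $B'$. Inserting the homotopy in a collar of the
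disc gives a map of pairs $g:(B',U)\to(B,X)$. It is the inclusion on $U$, and
$g^*(o\times b)=o\times b|_\Sigma$ in relative cohomology.

The classes $e_l$ and $e_m$ vanish on $U$, because $U$ misses $Z_l$ and $Z_m$.
So $g^*\tilde e_l$ and $g^*\tilde e_m$ are multiples of $g^*h$, and their product
is zero. Thus $o\times c_{lm}|_\Sigma$ maps to zero in $H^4(B')$. Now $U$ is
isomorphic to the Danielewski surface of $(z-a_j)(z-a_k)$, so $H^3(U)=0$ and
$H^4(B',U)\to H^4(B')$ is injective. This proves \eqref{vanish}.

By \eqref{pairing} and the relation $\sum e_l=0$, the equations \eqref{vanish}
say that
\[
c_{ll}\in\Z e_l,\qquad c_{lm}=d_{lm}e_l+d_{ml}e_m\quad(l\neq m)
\]
with integers $d_{lm}$. They are unique since $n\geq3$. The class
$\sum_m\tilde e_m$ lifts $0$, so it is a multiple of $h$. Multiplying it by
$\tilde e_l$ gives $\sum_mc_{lm}\in\Z e_l$, and hence
$\sum_{m\neq l}d_{ml}e_m\in\Z e_l$. Therefore $d_{ml}=:d_l$ does not depend on
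$m$, and $c_{lm}=d_me_l+d_le_m$ for $l\neq m$.

Replace each $\tilde e_l$ by $\tilde e_l-d_lh$. Then $\tilde e_l\tilde e_m=0$ for
$l\neq m$. If $\sum_m\tilde e_m=Nh$ for the new lifts, then multiplication by
$\tilde e_l$ gives $\tilde e_l^{\,2}=N\,h\cdot e_l$.
\end{proof}

\begin{theorem}\label{periods}
If $u$ is an admissible path which starts and ends at the inclusion, then
$C(u)\in\Gamma$.
\end{theorem}

\begin{proof}
With the lifts of Lemma \ref{ring}, the class
$\tilde\omega=2\pi i\sum a_l\tilde e_l$ lifts $[\omega]$, and
\[
\tilde\omega^2=(2\pi i)^2N\,h\cdot\sum_l a_l^2e_l .
\]
By Lemma \ref{square}, $C(u)=-N\cdot\frac12(2\pi i)^2\sum a_l^2e_l\in\Gamma$.
\end{proof}

\section{Limits of Shear Automorphisms}

We first show that the closure of $\cS$ is too small, and then we determine it.

\subsection{The closure of the shear group is a proper subgroup of $\cG$}
Let $n\geq3$. By Lemma \ref{classes},
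\[
\cV/\Gamma\cong\cO\big/\big((p\,\cO)''+2\pi i\Z\big)
\cong\{f\in\C[z]:\deg f\leq n-3\}/2\pi i\Z\cong\C^*\times\C^{n-3}.
\]
Let $\cG'$ be the set of those $\phi\in\Aut(X)$ for which there is an admissible
path $u$ from the inclusion to $\phi|_Y$. By Theorem \ref{periods} the class
\[
\Cal(\phi)=C(u)\bmod\Gamma
\]
does not depend on the choice of $u$.

\begin{proposition}\label{cal}
The set $\cG'$ is an open subgroup of $\Aut(X)$, and so it contains $\cG$. The
map $\Cal:\cG'\to\cV/\Gamma$ is a continuous homomorphism. It vanishes on
$\overline{\cS}$ and maps $H_f$ to the class of $f$.
\end{proposition}

\begin{proof}
Let $u$ and $v$ be admissible paths from the inclusion to $\phi|_Y$ and
$\psi|_Y$. Then $\phi$ acts trivially on cohomology. By Lemma
\ref{admissible}(3), the path $u$ followed by $\phi\circ v$ is admissible. It
ends at $\phi\psi|_Y$ and has class $C(u)+C(v)$. Likewise
$\phi^{-1}\circ u_{1-t}$ is an admissible path from the inclusion to
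$\phi^{-1}|_Y$. So $\cG'$ is a group and $\Cal$ is a homomorphism.

Apply Lemma \ref{short} with $r=r_0$ and small $\varepsilon$. If $\psi$ is close
to the identity on $X_{r_0+3}$, the resulting path is admissible by Lemma
\ref{admissible}(1) and (2), so $\psi\in\cG'$. Since
$|K_t|=|F_t\circ u_t|<\varepsilon$, the integrals of $K_t\,\omega$ over the
spheres $\Sigma_{jk}$ are $O(\varepsilon)$. Thus $\cG'$ is open and $\Cal$ is
continuous.

The flow of a complete field $V_F$ is an admissible path by Lemma
\ref{admissible}(1) and (3). By \eqref{autonomous} its time one map has
invariant $F_0'$. This is $0$ for a shear and $f$ for $H_f$. As $\cV/\Gamma$ is
Hausdorff, $\Cal$ vanishes on $\overline{\cS}$.
\end{proof}

Each $H_f$ is joined to the identity by the path $H_{tf}$, so we obtain

\begin{corollary}\label{notdense}
Let $n\geq3$. If $f\notin(p\,\cO)''+2\pi i\Z$, then $H_f\notin\overline{\cS}$.
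In particular $(\lambda x,\lambda^{-1}y,z)\notin\overline{\cS}$ for
$\lambda\neq1$, and $\cS$ is not dense in the path component of the identity of
$\Aut(D_p)$.
\end{corollary}

\begin{remark}
The proof of continuity uses only the values on $X_{r_0+3}$. So an element of
$\cG$ with nonzero invariant cannot be approximated by compositions of shears
even on this one bounded set.
\end{remark}

\subsection{The closure of the shear group is topologically simple}
Here $n\geq1$ is arbitrary. For polynomial vector fields, a counterpart of the
next lemma is the simplicity of the Lie algebra generated by the locally
nilpotent derivations of $D_p$, see \textsc{Leuenberger} and \textsc{Regeta}
\cite{LR}.

\begin{lemma}\label{ideal}
Let $I\subset\cO(X)$ be a closed complex subspace with $\{\fs,I\}\subset I$. If
$I$ contains a nonconstant function, then it contains $x^m$ and $y^m$ for all
$m\geq1$.
\end{lemma}

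\begin{proof}
Put $W=(p\,\C[z])''$. We first show that the products of two elements of $W$
span $\C[z]$. Let $\mu$ be a linear form on $\C[z]$ vanishing on these products.
Since $W$ has finite codimension, the map $W\to(\C[z]/W)^*$,
$q\mapsto\mu(q\,\cdot\,)$, has some $q\neq0$ in its kernel. So $\mu$ vanishes on
$q\,\C[z]$. By Hermite interpolation, a polynomial vanishing at
$a_1,\ldots,a_n$ can have arbitrarily prescribed second derivative modulo $q$.
Thus $W+q\,\C[z]=\C[z]$. Every $g=g\cdot1$ is therefore congruent modulo $q$ to
a product of two elements of $W$, and $\mu=0$. It follows that the products of
three elements of $W$ also span $\C[z]$.

Let $\Theta=V_z$. For $f\in W$ we have $f(z)\Theta=V_F$ with $F\in\fs$, so this
operator preserves $I$. Since $\Theta$ commutes with multiplication by functions
of $z$, the operators $g(z)\Theta^2$ and $g(z)\Theta^3$ preserve $I$ for all
$g\in\C[z]$. Hence $I$ is invariant under all $\Theta^r$ with $r\geq2$, and
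under $\Theta^2e^{i\theta\Theta}$ for $\theta\in\R$. Integrating against
$e^{-im\theta}$ shows that for $F\in I$ and $m\geq1$ the terms $x^mF_m(z)$ and
$y^mF_{-m}(z)$ lie in $I$. If $F=F(z)$, then $\{x,F\}=-xF'$. So, up to
interchanging $x$ and $y$, one of the spaces
\[
I_m=\{g\in\cO:\ x^mg(z)\in I\},\qquad m\geq1,
\]
is nonzero. These spaces are closed ideals of $\cO$, by invariance under the
operators $g(z)\Theta^2$. We have
\begin{equation}\label{brackets}
\{x,x^mg\}=-x^{m+1}g',\qquad\{y,x^{m+1}g\}=x^m\big((m+1)p'g+pg'\big).
\end{equation}
Thus $g\in I_m$ implies $(m+1)p'g'+pg''\in I_m$. Applying this to $zg$ as well
gives $pg'\in I_m$.

Suppose that $I_m\neq0$ has a common zero $c$, and let $g\in I_m$ have the
minimal order $d\geq1$ at $c$. If $p(c)\neq0$, then $pg'$ has order $d-1$. If
$p(c)=0$, then $(m+1)p'g'+pg''$ has order $d-1$, because $d(m+d)p'(c)\neq0$.
Both contradict minimality. A closed ideal without common zeros is all of $\cO$.
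So each $I_m$ is $0$ or $\cO$, and \eqref{brackets} shows that all of them equal
$\cO$. Finally $I$ contains $\{y,\{y,xg\}\}=y(pg)''$ for all $g\in\cO$, so the
same argument applies to the powers of $y$.
\end{proof}

\begin{theorem}\label{simple}
Every nontrivial closed subgroup $N\subset\Aut(D_p)$ which is normalized by $\cS$
contains $\overline{\cS}$. In particular $\overline{\cS}$ is topologically
simple.
\end{theorem}

\begin{proof}
Let $I=\{F\in\cO(X):V_{cF}\in\fa(N)\text{ for all }c\in\C\}$. By Lemma
\ref{AL}(1) this is a closed complex subspace, invariant under composition with
shears. Differentiating along the shear flows and using Theorem \ref{KL} gives
$\{\fs,I\}\subset I$.

Take $\id\neq g\in N$. Let $F$ be one of $x,x^2,y,y^2$, let $c\in\C$, and let
$\varphi_t$ be the flow of $V_{cF}$. The path $\varphi_tg\varphi_{-t}g^{-1}$
lies in $N$. So Lemma \ref{AL}(2) gives $F-F\circ g^{-1}\in I$.

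Suppose that these four functions are constant. From $x\circ g^{-1}=x+a$ we get
$x^2\circ g^{-1}-x^2=2ax+a^2$, so $a=0$. Thus $g$ preserves $x$, and likewise
$y$. As $g$ respects Poisson brackets, it preserves $xz$ by Theorem \ref{KL}.
Hence $g=\id$, a contradiction.

So Lemma \ref{ideal} applies, and $I$ contains all entire functions of $x$ and
all entire functions of $y$. Since $N$ is closed, it contains all shears.
\end{proof}

\subsection{Description of the closure of the shear group}
Let $\cT=\{H_f:f\in\C[z],\ \deg f\leq n-3\}$. For $n\leq2$ this is the trivial
group.

\begin{proposition}\label{generate}
The group $\cT$ normalizes $\overline{\cS}$, and $\overline{\cS}\,\cT$ is dense
in $\cG$.
\end{proposition}

\begin{proof}
The conjugate of a shear by $H_f$ is the time one map of a complete field whose
Hamiltonian is $F(e^{-f(z)}x)$ or $F(e^{f(z)}y)$ with $F\in\cO$. These functions
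lie in $\fs$. By \eqref{sinS} the conjugate lies in $\overline{\cS}$. So
$N=\overline{\cS}\,\cT$ is a subgroup of $\cG$. By Lemma \ref{classes}, every
$F\in\cO(X)$ is the sum of an element of $\fs$ and a polynomial in $z$ of degree
at most $n-2$. Hence $V_F\in\fa(N)$ for all $F\in\cO(X)$.

Let $\phi\in\cG$ and $r\geq r_0$. Choose a symmetric neighbourhood of the
identity in $\Aut(X)$ on which the conclusion of Lemma \ref{short} holds for
this $r$ and $\varepsilon=\frac12$. It generates an open subgroup, which
contains $\cG$. Thus $\phi=\psi_1\cdots\psi_m$ with all $\psi_\nu$ in this
neighbourhood. Put $\phi_0=\id$ and $\phi_\nu=\psi_1\cdots\psi_\nu$. We show by
induction that $\phi_\nu$ is a limit of elements of $N$, uniformly on compact
subsets of $X_r$. Write
\[
\phi_\nu=(\phi_{\nu-1}\psi_\nu\phi_{\nu-1}^{-1})\circ\phi_{\nu-1}.
\]
On $X_r$ the map $\psi_\nu$ is the time one map of $V_{F_t}$ with
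$F_t\in\cO(X_{r+1})$, and the trajectories stay in $X_{r+1/2}$. By the Runge
property and a partition of unity in $t$, we can approximate $F_t$ uniformly on
$X_{r+3/4}$ by functions $\tilde F_t\in\cO(X)$ depending continuously on $t$.
The time one maps of the Hamiltonians $\tilde F_t\circ\phi_{\nu-1}^{-1}\in\cO(X)$
then approximate $\phi_{\nu-1}\psi_\nu\phi_{\nu-1}^{-1}$ on compact subsets of
$\phi_{\nu-1}(X_r)$. By Lemma \ref{AL}(3), so do elements of $N$. Composing with
the approximations of $\phi_{\nu-1}$ completes the induction. Since $r$ is
arbitrary, $\phi\in\overline N$.
\end{proof}

In particular $\cG$ is the closure of the path component of the identity, and
$\cG=\overline{\cS}$ for $n\leq2$. All the pieces are now in place.

\begin{theorem}\label{final}
Let $n=\deg(p)\geq3$. The map
\[
\Cal:\cG\longrightarrow\cO\big/\big((p\,\cO)''+2\pi i\Z\big)
\cong\C^*\times\C^{n-3}
\]
is a continuous surjective homomorphism with $\Cal(H_f)=[f]$ and kernel
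$\overline{\cS}$. Multiplication $\overline{\cS}\rtimes\cT\to\cG$ is an
isomorphism of topological groups. In particular $H_f$ is a limit of
compositions of shears if and only if $f\in(p\,\cO)''+2\pi i\Z$.
\end{theorem}

\begin{proof}
By Proposition \ref{cal} and Lemma \ref{classes}, the restriction of $\Cal$ to
$\cT$ is bijective. Its inverse sends the class of a polynomial $f$ of degree at
most $n-3$ to $H_f$, and so it is continuous. Composing it with $\Cal$ gives a
continuous homomorphism $\tau:\cG\to\cT$ which is the identity on $\cT$ and
trivial on $\overline{\cS}$.

Let $\phi\in\cG$. By Proposition \ref{generate}, $\phi=\lim s_\nu t_\nu$ with
$s_\nu\in\overline{\cS}$ and $t_\nu\in\cT$. Then
$t_\nu=\tau(s_\nu t_\nu)\to\tau(\phi)$, and hence
\[
\phi\,\tau(\phi)^{-1}=\lim s_\nu\in\overline{\cS}.
\]
So $\ker\Cal=\ker\tau=\overline{\cS}$, and
$\phi\mapsto(\phi\,\tau(\phi)^{-1},\tau(\phi))$ is a continuous inverse of the
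multiplication map.
\end{proof}

\begin{corollary}\label{algebraic}
For $n\leq3$ every element of $\cG$ is a limit of algebraic automorphisms of
$D_p$. For $n\geq4$ an element $\phi\in\cG$ is such a limit if and only if
$\Cal(\phi)$ is represented by a constant function. In particular
$(e^zx,e^{-z}y,z)$ is not such a limit when $n\geq4$.
\end{corollary}

\begin{proof}
Every shear is a limit of algebraic shears, which settles $n\leq2$. Let $n\geq3$,
and let $\mathcal{A}$ be the group generated by the algebraic shears and the maps
$(\lambda x,\lambda^{-1}y,z)$. By Theorem \ref{final}, $\overline{\mathcal{A}}$
consists of the elements of $\cG$ whose invariant is represented by a constant,
and $\cG/\overline{\mathcal{A}}\cong\C^{n-3}$.

By a theorem of \textsc{Makar-Limanov} (\cite{ML}, see also
\cite[Section 2.2]{KLe}), $\mathcal{A}$ has finite index in the group of all
algebraic automorphisms. So the limits of algebraic automorphisms which lie in
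$\cG$ form a group containing $\overline{\mathcal{A}}$ with finite index. Since
$\C^{n-3}$ has no torsion, this group equals $\overline{\mathcal{A}}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} E.~Anders\'en, \textit{Volume-preserving automorphisms of $\C^n$},
Complex Variables Theory Appl. \textbf{14} (1990), 223--235.

\bibitem{AL} E.~Anders\'en, L.~Lempert, \textit{On the group of holomorphic
automorphisms of $\C^n$}, Invent. Math. \textbf{110} (1992), 371--388.

\bibitem{An} R.~B.~Andrist, \textit{On complete generators of certain Lie
algebras on Danielewski surfaces}, arXiv:2406.14702.

\bibitem{AKL} R.~B.~Andrist, F.~Kutzschebauch, A.~Lind, \textit{Holomorphic
automorphisms of Danielewski surfaces II: structure of the overshear group},
J. Geom. Anal. \textbf{25} (2015), 1859--1889.

\bibitem{AFKKZ} I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch,
M.~Zaidenberg, \textit{Flexible varieties and automorphism groups}, Duke Math.
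J. \textbf{162} (2013), 767--823.

\bibitem{Ban} A.~Banyaga, \textit{Sur la structure du groupe des
diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math.
Helv. \textbf{53} (1978), 174--227.

\bibitem{Bar} D.~Baraglia, \textit{Tautological classes of definite
$4$-manifolds}, Geom. Topol. \textbf{27} (2023), 641--698.

\bibitem{C} E.~Calabi, \textit{On the group of automorphisms of a symplectic
manifold}, in: Problems in Analysis, Princeton Univ. Press, 1970, 1--26.

\bibitem{F} F.~Forstneri\v c, \textit{Stein Manifolds and Holomorphic Mappings},
2nd ed., Springer, 2017.

\bibitem{HLS} H.~Hofer, V.~Lizan, J.-C.~Sikorav, \textit{On genericity for
holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal.
\textbf{7} (1997), 149--159.

\bibitem{KK1} S.~Kaliman, F.~Kutzschebauch, \textit{Density property for
hypersurfaces $UV=P(\bar X)$}, Math. Z. \textbf{258} (2008), 115--131.

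\bibitem{KK2} S.~Kaliman, F.~Kutzschebauch, \textit{Algebraic volume density
property of affine algebraic manifolds}, Invent. Math. \textbf{181} (2010),
605--647.

\bibitem{KM} J.~K\c edra, D.~McDuff, \textit{Homotopy properties of Hamiltonian
group actions}, Geom. Topol. \textbf{9} (2005), 121--162.

\bibitem{KLe} F.~Kutzschebauch, M.~Leuenberger, \textit{Lie algebra generated by
locally nilpotent derivations on Danielewski surfaces}, Ann. Sc. Norm. Super.
Pisa Cl. Sci. (5) \textbf{15} (2016), 183--207; arXiv:1311.1075.

\bibitem{KLi} F.~Kutzschebauch, A.~Lind, \textit{Holomorphic automorphisms of
Danielewski surfaces I: density of the group of overshears}, Proc. Amer. Math.
Soc. \textbf{139} (2011), 3915--3927.

\bibitem{KLi2} F.~Kutzschebauch, A.~Lind, \textit{Holomorphic Lie group actions
on Danielewski surfaces}, arXiv:2201.13038.

\bibitem{LR} M.~Leuenberger, A.~Regeta, \textit{Automorphism groups of
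Danielewski surfaces}, arXiv:1710.06045.

\bibitem{ML} L.~Makar-Limanov, \textit{On groups of automorphisms of a class of
surfaces}, Israel J. Math. \textbf{69} (1990), 250--256.

\bibitem{McD} D.~McDuff, \textit{The structure of rational and ruled symplectic
$4$-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

\bibitem{MS} D.~McDuff, D.~Salamon, \textit{$J$-holomorphic Curves and
Symplectic Topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{O} K.~Ono, \textit{Floer--Novikov cohomology and the flux conjecture},
Geom. Funct. Anal. \textbf{16} (2006), 981--1020.

\bibitem{P} M.~Pinsonnault, \textit{Maximal compact tori in the Hamiltonian
groups of $4$-dimensional symplectic manifolds}, J. Mod. Dyn. \textbf{2} (2008),
431--455.

\bibitem{V} D.~Varolin, \textit{The density property for complex manifolds and
geometric structures}, J. Geom. Anal. \textbf{11} (2001), 135--160.

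\end{thebibliography}

\end{document}
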